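\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{The exceptional energies of a weakly exact magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Merry, the energies below the Ma\~n\'e critical value at which a weakly exact magnetic flow has no contractible closed orbit form a null set. We prove that this exceptional set can be prescribed. Every compact subset of $(0,\infty)$ of Minkowski dimension zero is exactly the exceptional set of a smooth magnetic system on the two-torus. In particular the exceptional set can be a Cantor set, even for an exact field. When the critical value is infinite it can be unbounded, even for a flat metric. For metrics of class $C^{\rho}$ it can have Hausdorff dimension $1/\rho$. Conversely, for a class of torus-invariant systems in every dimension, which contains our smooth examples, we strengthen Merry's theorem: bounded parts of the exceptional set have Minkowski dimension zero, and they are finite if the system is real-analytic. This determines all compact exceptional sets in that class.
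\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold with universal cover $\tilde M$. Let $\sigma$ be a closed $2$-form on $M$ which is \emph{weakly exact}, meaning that its lift to $\tilde M$ has a primitive $\theta$. The Euler--Lagrange flow of
\[
L(q,v)=\tfrac12|v|^{2}-\theta_{q}(v)
\]
descends from $T\tilde M$ to the \emph{magnetic flow} on $TM$, and it preserves the energy $\frac12|v|^{2}$. The \emph{Ma\~n\'e critical value} is
\begin{equation}\label{eq:c}
c=c(g,\sigma)=\inf_{\theta}\sup_{\tilde M}\tfrac12|\theta|^{2}\in[0,\infty],
\end{equation}
where $\theta$ runs over all primitives. We call a closed orbit contractible if its projection to $M$ is contractible. This paper is about the \emph{exceptional set}
\[
\E(g,\sigma):=\{k\in(0,c)\,:\,\text{there is no contractible closed orbit of energy }k\}.
\]

Merry \cite[Theorem 1.1(2)]{Merry} proved that $\E(g,\sigma)$ has Lebesgue measure zero. The exact case is due to Contreras \cite{Contreras}, and the case $c<\infty$ to Osuna \cite{Osuna}. Asselle and Benedetti \cite{AB} later treated Tonelli Hamiltonians and forms which are not weakly exact. The null set comes from Struwe's monotonicity argument \cite{Struwe}.

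Subsequent work has removed the exceptions at low energy. This was done for symplectic $\sigma$ by Ginzburg and G\"urel \cite{GG} and Usher \cite{Usher}, for nowhere vanishing $\sigma$ by Assenza \cite{Assenza}, and for every $\sigma\neq0$ by Assenza, Benedetti and Macarini \cite{ABM}. So $\E(g,\sigma)$ is always bounded away from $0$. These results do not say how large it can be elsewhere. For general Hamiltonians, Ginzburg \cite{Ginzburg} asked whether the energies without closed orbits can form a Cantor set.

We call a bounded set $K\subseteq\R$ \emph{thin} if it has Minkowski dimension zero. This means that, for every $\varepsilon>0$, it can be covered by $O(\delta^{-\varepsilon})$ intervals of length $\delta$ as $\delta\to0$. An example is the Cantor set $\{1+\sum_{j\geq1}e_{j}2^{-j^{2}}:e_{j}\in\{0,1\}\}$. A \emph{gap} of a compact set is a bounded component of its complement. Our main result is the following.

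\begin{thm}\label{thm:A}
Let $K\subseteq(0,\infty)$ be a non-empty thin compact set, and let $c_{0}\in(\max K,\infty)$. There is a smooth metric $g$ on $\T^{2}$ with the following properties.
\begin{enumerate}
\item For some smooth exact $2$-form $\sigma$ we have $c(g,\sigma)=c_{0}$ and $\E(g,\sigma)=K$.
\item For some smooth $2$-form $\sigma\geq0$ we have $c(g,\sigma)=\infty$ and $\E(g,\sigma)\cap(0,c_{0})=K$.
\end{enumerate}
Suppose instead that the compact set $K$ has measure zero and that, for some integer $\rho\geq2$, its gaps $G_{i}$ satisfy
\begin{equation}\label{eq:gaps}
\sum_{i}|G_{i}|^{1/\rho}<\infty.
\end{equation}
Then both statements hold with $g$ of class $C^{\rho}$ and $\sigma$ smooth.
\end{thm}

Thus ``almost all'' in Merry's theorem cannot be replaced by ``all but countably many'', whether $c$ is finite or infinite. In class $C^{\rho}$ the exceptional set can have Hausdorff dimension $1/\rho$: take the symmetric Cantor set whose $2^{j}$ intervals of generation $j$ have length $2^{-\rho j}(j+1)^{-2\rho}$.

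Both $c$ and $\E$ are unchanged if we take the Riemannian product with a closed manifold that has no non-constant contractible closed geodesic. Indeed, the second component of a contractible closed orbit is then constant, and primitives can be pulled back to the product or restricted to a slice. So the examples exist in every dimension $\geq2$.

The next result shows that, when $c=\infty$, the theorem of \cite{ABM} has no counterpart at high energy.

\begin{thm}\label{thm:B}
Let $P\subseteq\R$ be a non-empty closed periodic set whose bounded subsets are thin. There are a flat metric $g$ on $\T^{2}$, a smooth non-exact $2$-form $\sigma$ and a number $s_{0}>0$ such that, for all $s\geq s_{0}$,
\[
\tfrac12s^{2}\in\E(g,\sigma)\quad\Longleftrightarrow\quad s\in P.
\]
\end{thm}

In the other direction we improve Merry's theorem for the following systems, which need not be integrable. Let $N$ be a closed connected manifold. We call $(g,\sigma)$ a \emph{toral system} if $M=N\times\T^{d}$ and
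\[
g=g_{N}+\sum_{i,j}G_{ij}(q)\,dy_{i}\,dy_{j},\qquad\sigma=\sum_{i}a_{i}\wedge dy_{i}.
\]
Here $(q,y)\in N\times\T^{d}$, $g_{N}$ is any metric on $N$, and $a=(a_{1},\dots,a_{d})$ is a closed $\R^{d}$-valued $1$-form on $N$ whose periods form a discrete subgroup of $\R^{d}$. The last condition holds whenever $a$ is exact or $b_{1}(N)\leq1$. Toral systems are weakly exact, and the examples in Theorems \ref{thm:A} and \ref{thm:B} are toral.

\begin{thm}\label{thm:C}
For every smooth toral system and every $b<\infty$, the set $\E(g,\sigma)\cap(0,b]$ is thin. It is finite if the system is real-analytic.
\end{thm}

Together, Theorems \ref{thm:A} and \ref{thm:C} give a classification.

\begin{cor}
Let $n\geq2$. A non-empty compact subset of $(0,\infty)$ is the exceptional set of a smooth toral system of dimension $n$ if and only if it is thin.
\end{cor}

\begin{rem*}
Two questions are not settled here. We do not know whether the conclusion of Theorem \ref{thm:C} holds for all smooth weakly exact systems. Also, the exceptional levels in our examples carry non-contractible closed orbits, as they must in the exact case by \cite{CMP}. So the examples do not decide whether every subcritical level carries some closed orbit, a problem recorded in \cite{Abbondandolo,ABM}.
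\end{rem*}

We now outline the construction. On a torus of revolution with coordinates $(x,y)$, an orbit which oscillates in $x$ drifts by a fixed amount in $y$ during each oscillation. It closes up in the universal cover exactly when this drift vanishes. The reduction is classical; see \cite{Taimanov,AB2} for magnetic tori. A drift of constant sign is used in \cite{ABM} to exclude closed orbits on a non-compact surface, and \cite{KL} gives an earlier obstruction in the plane.

On a torus, a closed orbit $x=\mathrm{const}$ sends the drift of nearby oscillations to $+\infty$ or $-\infty$, which normally forces a zero. We use a non-degenerate closed orbit running in the negative $y$-direction, and a family of degenerate ones running in the positive direction. The negative orbit has the same momentum as a member of the family precisely when the energy lies in $K$. At those energies its logarithmic contribution is outweighed by that of the degenerate orbit, so the drift is bounded below. Stretching a suitable annulus then makes the drift positive, for all energies in $K$ at once.

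Section \ref{sec:prelim} describes the reduction, and Section \ref{sec:estimates} compares the two kinds of singularity. The three theorems are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Systems of revolution}

We label energy levels by the speed $s=\sqrt{2k}$. Consider on $\R^{2}$
\begin{equation}\label{eq:rev}
g=r(x)^{2}\bigl(m(x)^{2}dx^{2}+dy^{2}\bigr),\qquad\theta=A(x)\,dy,\qquad\sigma=A'(x)\,dx\wedge dy.
\end{equation}
Here $r,m>0$ and $A$ are of class $C^{2}$, and $r,m,A'$ have period $2$. Then $g$ and $\sigma$ descend to $\T^{2}=\R^{2}/(2\Z\times\Z)$. The form $\sigma$ is exact if $A$ is periodic. Otherwise a large square of side $Y$ has flux of order $Y^{2}$ and perimeter $O(Y)$, so $c=\infty$ by Stokes' theorem.

The momentum $p=A(x)-r(x)^{2}\dot y$ is constant along orbits. Put
\[
w=w_{p}:=\frac{A-p}{r}.
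\]
The orbits with momentum $p$ are those for which $\dot y=w/r$ and $x$ solves the Euler--Lagrange equation of $\frac12r^{2}m^{2}\dot x^{2}-\frac12w^{2}$. Their speed is given by
\begin{equation}\label{eq:speed}
r^{2}m^{2}\dot x^{2}+w^{2}=s^{2}.
\end{equation}

\begin{defn}
A \emph{well} at speed $s$ is a bounded component $J$ of $\{|w_{p}|<s\}$, for some $p\in\R$. It is \emph{regular} if $w_{p}'\neq0$ at both endpoints. The \emph{drift} of a regular well is
\[
D=\int_{J}m\,f_{s}(w_{p})\,dx,\qquad\text{where }f_{s}(z):=\frac{z}{\sqrt{s^{2}-z^{2}}}.
\]
\end{defn}

The function $f_{s}$ is odd, $f_{s}'\geq1/s$, and $|f_{s}(z)|\leq1$ for $|z|\leq s/2$. From $s\leq s+z\leq2s$ we also get
\begin{equation}\label{eq:kernel}
\sqrt{\frac{s}{2(s-z)}}-1\leq f_{s}(z)\leq\sqrt{\frac{s}{s-z}}\qquad\text{for }0\leq z<s.
\end{equation}

\begin{lem}\label{lem:wells}
There is a contractible closed orbit of speed $s$ if and only if some regular well at speed $s$ has zero drift.
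\end{lem}

\begin{proof}
Contractible closed orbits are the projections of closed orbits in $\R^{2}$. Along such an orbit $x$ is not constant, since otherwise $\dot y=\pm s/r$ would be a non-zero constant. At a point of the range of $x$ where $|w|=s$ we have $\dot x=0$. This point is not an equilibrium, so $w'\neq0$ there, and it is an endpoint of the range. Hence the range is the closure of a regular well.

Conversely, every regular well carries a periodic oscillation of $x$. By \eqref{eq:speed}, $y$ increases by $2D$ over one period of the oscillation.
\end{proof}

\begin{lem}\label{lem:sign}
Let $J_{p}=(x_{-}(p),x_{+}(p))$, $p\in[p_{0},p_{1}]$, with $p_{0}<p_{1}$, be wells at speed $s$ whose endpoints depend continuously on $p$ and satisfy $w_{p}(x_{\pm})=\pm s$. Suppose that $w_{p}'(x_{-})=0$ exactly when $p=p_{0}$, and $w_{p}'(x_{+})=0$ exactly when $p=p_{1}$. Then there is a contractible closed orbit of speed $s$.
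\end{lem}

\begin{proof}
Let $D^{\pm}(p)$ be the integrals over $J_{p}$ of the positive and negative parts of $mf_{s}(w_{p})$. Using $w_{p}$ as the variable of integration near $x_{+}$, we see that $D^{+}$ is finite and continuous on $[p_{0},p_{1})$. For $p=p_{1}$ we have $s-w_{p}(x)=O((x_{+}-x)^{2})$, so $D^{+}(p_{1})=\infty$. By Fatou's lemma $D^{+}(p)\to\infty$ as $p\uparrow p_{1}$. In the same way $D^{-}$ is finite and continuous on $(p_{0},p_{1}]$, and tends to $\infty$ as $p\downarrow p_{0}$. So $D^{+}-D^{-}$ vanishes somewhere in $(p_{0},p_{1})$, and Lemma \ref{lem:wells} applies.
\end{proof}

\subsection*{Prescribing critical values}

For an integer $\rho\geq2$, call a non-empty compact set \emph{$\rho$-admissible} if it has measure zero and satisfies \eqref{eq:gaps}. Call it \emph{$\infty$-admissible} if it is thin. These properties are preserved by diffeomorphisms between intervals. The next lemma is known, see Bates and Norton \cite{BN}; we recall the construction in the form we need.

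\begin{lem}\label{lem:beta}
Let $\CC$ be $\rho$-admissible, $2\leq\rho\leq\infty$. Every open interval contains a compact interval $I$, possibly a point, with an increasing homeomorphism $\beta:I\to[\min\CC,\max\CC]$ of class $C^{\rho}$ such that $\beta'>0$ off $\beta^{-1}(\CC)$, while all derivatives of positive order at most $\rho$ vanish on $\beta^{-1}(\CC)$.
\end{lem}

In particular $\beta$ can be continued on either side of $I$ as a $C^{\rho}$ function whose derivative there has a prescribed strict sign.

\begin{proof}
Let $\gamma_{i}=|G_{i}|$ be the lengths of the gaps. We choose $\ell_{i}>0$ with $\sum\ell_{i}<\infty$ and $\gamma_{i}/\ell_{i}^{j}\to0$ for every finite $j\leq\rho$. For finite $\rho$, take $\ell_{i}=j_{i}\gamma_{i}^{1/\rho}$ with $j_{i}\to\infty$ slowly. A thin set has measure zero and has $O(\delta^{-\varepsilon})$ gaps of length at least $\delta$, so it satisfies \eqref{eq:gaps} for every exponent. Hence for $\rho=\infty$ we can take $\ell_{i}=\gamma_{i}^{1/j_{i}}$ with $j_{i}\to\infty$ slowly. Multiplying by a constant, we make $\sum\ell_{i}$ as small as we wish.

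For $v\in\CC$ put $X(v)=x_{0}+\sum_{G_{i}\subseteq(-\infty,v)}\ell_{i}$. This map is continuous and strictly increasing. The gaps of $X(\CC)$ are intervals $(x_{i},x_{i}+\ell_{i})$, $i\geq1$, ordered like the $G_{i}$. Let $\zeta\in C^{\infty}(\R)$ be positive on $(0,1)$ and zero elsewhere, with integral $1$. On $I=[x_{0},x_{0}+\sum\ell_{i}]$ define $\beta$ by $\beta(x_{0})=\min\CC$ and
\[
\beta'(x)=\sum_{i}\frac{\gamma_{i}}{\ell_{i}}\,\zeta\Bigl(\frac{x-x_{i}}{\ell_{i}}\Bigr).
\]
The terms are non-zero on disjoint intervals and tend to zero in $C^{j-1}$ for every finite $j\leq\rho$. So the series converges in these norms. Since $\CC$ has measure zero, $\beta(X(v))=v$ for $v\in\CC$, and the lemma follows.
\end{proof}

\section{The time spent near an equilibrium}\label{sec:estimates}

The time spent near a non-degenerate equilibrium is at most logarithmic in the energy difference.

\begin{lem}\label{lem:morse}
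Let $F\in C^{\infty}([0,\ell])$ satisfy $F(0)=F'(0)=0$, $F''(0)>0$ and $F'>0$ on $(0,\ell]$. There is $C>0$ such that, for all $\lambda\neq0$,
\[
\int_{\{F>\lambda\}}\frac{dx}{\sqrt{F-\lambda}}\leq C\Bigl(1+\log^{+}\frac{1}{|\lambda|}\Bigr).
\]
\end{lem}

\begin{proof}
The substitution $z=\sqrt{F(x)}$ is a diffeomorphism onto an interval $[0,Z]$. The integral of $(z^{2}-\lambda)^{-1/2}$ over $[0,Z]\cap\{z^{2}>\lambda\}$ is at most $\log(1+2Z/\sqrt{|\lambda|})$.
\end{proof}

Near a degenerate equilibrium the time exceeds every multiple of the logarithm. We need this uniformly over a compact set of equilibria, and on both sides of the critical energy.

\begin{lem}\label{lem:flat}
Let $\beta\in C^{2}([x_{0},x_{1}])$ be strictly increasing. Let $\CC\subseteq(\beta(x_{0}),\beta(x_{1})]$ be compact, and suppose $\beta'=\beta''=0$ on $\beta^{-1}(\CC)$. For every $\Lambda>0$ there is $C_{\Lambda}$ such that, whenever $\varepsilon>0$ and $\operatorname{dist}(v,\CC)\leq\varepsilon$,
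\[
\int_{\{\beta<v\}}\frac{dx}{\sqrt{v-\beta}}\geq\Lambda\log\frac1\varepsilon-C_{\Lambda}.
\]
\end{lem}

\begin{proof}
The integral is non-negative, so it suffices to treat small $\varepsilon$. Put $\kappa=1/(2\Lambda)$ and $B=\max|\beta''|$. Choose $\delta>0$ such that, for every $\xi\in\beta^{-1}(\CC)$, the interval $[\xi-2\delta,\xi]$ lies in $[x_{0},x_{1}]$ and $|\beta''|\leq\kappa^{2}$ on it.

Take $\xi\in\beta^{-1}(\CC)$ with $|v-\beta(\xi)|\leq\varepsilon$. Put $\eta=\xi$ if $v\geq\beta(\xi)$, and $\eta=\beta^{-1}(v)$ otherwise. Since $\beta^{-1}$ is uniformly continuous, $\eta$ is defined and lies in $[\xi-\delta,\xi]$ once $\varepsilon$ is small, uniformly in $v$. Clearly $0\leq v-\beta(\eta)\leq\varepsilon$.

For $x\geq\eta$ we have $\beta'(x)\geq\beta'(\eta)-B(x-\eta)$. As $\beta'(\xi)=0$, this gives $\xi-\eta\geq\beta'(\eta)/B$, and therefore
\[
\varepsilon\geq\beta(\xi)-\beta(\eta)\geq\frac{\beta'(\eta)^{2}}{2B}.
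\]
By Taylor's formula, for $0<z\leq\delta$,
\[
0<v-\beta(\eta-z)\leq\varepsilon+\sqrt{2B\varepsilon}\,z+\kappa^{2}z^{2}\leq(\kappa z+C\sqrt{\varepsilon})^{2},
\]
where $C$ depends only on $B$ and $\kappa$. So the integral is at least
\[
\int_{0}^{\delta}\frac{dz}{\kappa z+C\sqrt\varepsilon}\geq\frac1\kappa\log\frac{\kappa\delta}{C\sqrt\varepsilon}=\Lambda\log\frac1\varepsilon+\frac1\kappa\log\frac{\kappa\delta}{C}.\qedhere
\]
\end{proof}

\section{Prescribing a compact set of exceptional energies}\label{sec:A}

In this section we prove Theorem \ref{thm:A}. Let $K$ be $\rho$-admissible, with $2\leq\rho\leq\infty$.

\subsection*{The construction}

Put
\[
S=\{\sqrt{2k}:k\in K\},\qquad s_{1}=\min S,\qquad s_{2}=\max S,\qquad h=2\sqrt{2c_{0}},
\]
so that $s_{2}<h/2$. The map $s\mapsto s/(1-s/h)$ is a diffeomorphism from $(0,h/2)$ onto $(0,h)$. Let $\CC\subseteq(s_{1},h)$ be the image of $S$. Using Lemma \ref{lem:beta}, choose $\alpha,\beta:[0,1]\to[0,h]$ as follows.
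\begin{itemize}
\item $\alpha$ is smooth, $\alpha(x)=h-x^{2}$ near $0$, $\alpha'<0$ on $(0,\frac25)$, $\alpha=0$ on $[\frac25,1]$, and $\alpha(\frac15)\leq s_{1}/6$.
\item $\beta$ is non-decreasing and of class $C^{\rho}$, and it is smooth on $[0,\frac35]$. We have $\beta=0$ on $[0,\frac15]$, $\beta(\frac35)\leq s_{1}/6$, and $\beta(x)=h-(1-x)^{2}$ near $1$. For $x\in(\frac15,1)$, the derivative $\beta'(x)$ vanishes if and only if $\beta(x)\in\CC$, and then $\beta''(x)=0$.
\end{itemize}
On $[0,1]$ define
\[
r=\frac{2}{\alpha+\beta},\qquad A=\frac{\beta-\alpha}{\alpha+\beta}.
\]
The $1$-periodic extension of $r$ is of class $C^{\rho}$. The function $A$ is smooth and non-decreasing, and equals $-1$ on $[0,\frac15]$ and $1$ on $[\frac25,1]$. We extend it smoothly by
\[
A(x+1)=-A(x)\quad\text{(the exact case)},\qquad A(x+1)=A(x)+2\quad\text{(the non-exact case)}.
\]
Finally let $\chi\geq0$ be smooth and $1$-periodic, supported in $[\frac12,\frac35]+\Z$, with $\int_{0}^{1}\chi=1$. Put $m=1+\mu\chi$, where $\mu>0$ will be chosen large, and define $(g,\sigma)$ by \eqref{eq:rev}.

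In the non-exact case $\sigma\geq0$ and $c=\infty$. In the exact case $|A\,dy|=|\beta-\alpha|/2\leq h/2$. On the other hand the rectangle $[0,1]\times[0,Y]$ has flux $2Y$ and perimeter $4Y/h+O(1)$, so every primitive has supremum norm at least $h/2$. By \eqref{eq:c}, $c=h^{2}/8=c_{0}$.

It remains to show that, for $0<s<h/2$, there is a contractible closed orbit of speed $s$ if and only if $s\notin S$. Write
\[
\tau=s/h\in(0,\tfrac12),\qquad p=2t-1.
\]
For $x\in[0,1]$ we have
\begin{align}
w(x)&=(1-t)\beta(x)-t\alpha(x),\label{eq:right}\\
w(x-1)&=\begin{cases}-t\beta(x)+(1-t)\alpha(x)&\text{in the exact case,}\\-t\beta(x)-(1+t)\alpha(x)&\text{in the non-exact case.}\end{cases}\label{eq:left}
\end{align}
For $0<t<1$ the function $w$ increases strictly on $[0,1]$ from $-th$ to $(1-t)h$. Its critical points in $[0,1]$ are $0$, $1$ and the points of $\beta^{-1}(\CC)$.

\subsection*{Energies outside $K$}

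\begin{prop}\label{prop:outside}
Let $\mu>0$ and $s\in(0,h/2)\setminus S$. In both cases there is a contractible closed orbit of speed $s$.
\end{prop}

\begin{proof}
For each $t\in[\tau,1-\tau]$ there is exactly one well in $(0,1)$, and its endpoints depend continuously on $t$. The left endpoint is critical only for $t=\tau$. The right endpoint is critical exactly when $s/(1-t)\in\CC\cup\{h\}$. This fails at $t=\tau$ because $s\notin S$, and it holds at $t=1-\tau$. Let $t_{1}>\tau$ be the first value at which it holds. Now apply Lemma \ref{lem:sign} on $[\tau,t_{1}]$.
\end{proof}

\subsection*{Energies in $K$}

\begin{prop}\label{prop:inside}
If $\mu$ is large enough, then in both cases no regular well at any speed $s\in S$ has zero drift.
\end{prop}

\begin{proof}
Let $J$ be a regular well at speed $s\in S$. All constants below are independent of $s$, $p$, $J$ and $\mu$.

\emph{Step 1: the two types of well.} If $0\in J$ then $|t|<\tau$. By \eqref{eq:right} and \eqref{eq:left} this gives $|w(\pm1)|>h/2>s$, so $J\subseteq(-1,1)$. Next, $w_{p}(x+1)$ equals $-w_{-p}(x)$ in the exact case and $w_{p-2}(x)$ in the non-exact case. So integer translations take wells to wells and preserve $|D|$. We may therefore assume that $J\subseteq(0,1)$ or $0\in J$.

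Suppose $J\subseteq(0,1)$. If $t\notin(0,1)$, then $w$ does not change sign on $J$ and $D\neq0$. If $t\in(0,1)$, regularity shows that neither $0$ nor $1$ is an endpoint, so $w(0)<-s$ and $w(1)>s$. This leaves two types:
\[
\text{(I)}\quad J\subseteq(0,1),\ \ \tau<t<1-\tau;\qquad\qquad\text{(II)}\quad0\in J\subseteq(-1,1),\ \ |t|<\tau.
\]
For both types $|w|\leq s_{1}/2$ on $[\frac15,\frac35]$, and for type (II) also on $[-\frac45,-\frac25]$. For type (II) we have moreover $|w|\leq|t|h<s$ on $[-\frac25,\frac15]$. Hence $J$ contains $[\frac15,\frac35]$ for type (I), and $[-\frac45,\frac35]$ for type (II).

Write
\[
D=D_{0}+\mu D_{1},\qquad D_{0}=\int_{J}f_{s}(w)\,dx,\qquad D_{1}=\int_{J}\chi f_{s}(w)\,dx.
\]

\emph{Step 2: $D_{1}$ has a positive lower bound.} Recall that $f_{s}$ is odd and $f_{s}'\geq1/s$. For type (I),
\[
D_{1}=\int_{0}^{1}\chi f_{s}((1-t)\beta)\,dx\geq\frac{\tau\beta(\frac12)}{s}=\frac{\beta(\frac12)}{h}.
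\]
For type (II), in both the exact and the non-exact case,
\[
D_{1}=\int_{0}^{1}\chi\bigl\{f_{s}((1-t)\beta)-f_{s}(t\beta)\bigr\}dx\geq\frac{(1-2t)\beta(\frac12)}{s}\geq\frac{(1-2s_{2}/h)\beta(\frac12)}{s_{2}}.
\]

\emph{Step 3: the negative contributions to $D_{0}$.} Put $\varepsilon=|t-\tau|\in(0,1)$. We claim that
\begin{equation}\label{eq:negative}
\int_{J\cap[-1,\frac35]}f_{s}(w)\,dx\geq-C_{1}\Bigl(1+\log\frac1\varepsilon\Bigr).
\end{equation}
On the parts of $J$ in $[\frac15,\frac35]$ and $[-\frac45,-\frac25]$ the integrand is at least $-1$.

The interval $[-1,-\frac45]$ meets $J$ only for type (II). In the exact case $w\geq0$ there. In the non-exact case, for $x\in[0,\frac15]$,
\[
s-|w(x-1)|=(1+t)\bigl(h-\alpha(x)-\lambda\bigr),\qquad\lambda=h-\frac{s}{1+t}\geq h-2s_{2}>0.
\]
So this contribution is bounded, by \eqref{eq:kernel} and Lemma \ref{lem:morse}.

On $[-\frac25,\frac15]$ we have $w=-t(h-F)$, where $F(x)=h-\alpha(x)$ for $x\geq0$ and $F(x)=h-\beta(x+1)$ for $x\leq0$. If $t\leq\tau/2$, then $w\geq-s/2$ and the integrand is at least $-1$. Otherwise $s_{1}/(2h)<t<1$, and
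\[
s-|w|=t(F-\lambda),\qquad\lambda=\frac{h(t-\tau)}{t},\qquad|\lambda|\geq h\varepsilon.
\]
On $[0,\frac15]$ we apply \eqref{eq:kernel} and Lemma \ref{lem:morse} to $F$. The interval $[-\frac25,0]$ meets $J$ only for type (II), when $\lambda<0$. There $F(x)\geq\kappa x^{2}$ for some $\kappa>0$, and we apply Lemma \ref{lem:morse} to $\kappa x^{2}$. This proves \eqref{eq:negative}.

\emph{Step 4: the positive contribution to $D_{0}$.} Put $v=s/(1-t)$. On $[\frac35,1]$ we have $w=(1-t)\beta\geq0$, and the part of $J$ in this interval is $\{\beta<v\}$. Since $1-t\leq\frac32$, \eqref{eq:kernel} gives
\[
f_{s}(w)\geq\sqrt{\frac{s_{1}}{3(v-\beta)}}-1
\]
on that part. Now we use that $s\in S$, which means $s/(1-\tau)\in\CC$. As $1-t>\tau$ and $1-\tau>\frac12$,
\[
\operatorname{dist}(v,\CC)\leq\frac{s\,\varepsilon}{(1-t)(1-\tau)}\leq2h\varepsilon.
\]
Lemma \ref{lem:flat} with $\Lambda=C_{1}\sqrt{3/s_{1}}$ yields
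\[
\int_{J\cap[\frac35,1]}f_{s}(w)\,dx\geq C_{1}\log\frac1\varepsilon-C_{2}.
\]
Adding \eqref{eq:negative}, we obtain $D_{0}\geq-C_{1}-C_{2}$. By Step 2, a single large $\mu$ gives $D>0$ for all wells of types (I) and (II) and all $s\in S$.
\end{proof}

Theorem \ref{thm:A} follows from Lemma \ref{lem:wells} and Propositions \ref{prop:outside} and \ref{prop:inside}.

\section{Unbounded exceptional sets: the case $c(g,\sigma)=\infty$}\label{sec:B}

In this section we prove Theorem \ref{thm:B}. The wells now extend over many periods, and the estimates must be uniform as $s\to\infty$.

\subsection*{The construction}

Multiplying $\sigma$ by a positive constant multiplies all exceptional speeds by that constant. So we may assume that $Q:=2P$ is invariant under integer translations. Choose $H\in Q$ with $H\geq21$, and put $\CC=Q\cap[H-1,H]$. This is a thin compact set containing $H-1$ and $H$.

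By Lemma \ref{lem:beta} there are $x_{*}\in(0,1)$ and a smooth function $A$ with $A(x+1)=A(x)+1$ such that:
\begin{itemize}
\item $A(x)=x^{2}$ near $0$;
\item $A$ increases strictly from $0$ to $H$ on $[0,x_{*}]$, and $A'<0$ on $(x_{*},1)$;
\item for $x\in(0,x_{*}]$, $A'(x)=0$ if and only if $A(x)\in\CC$, and then $A''(x)=0$.
\end{itemize}
Let $\chi\geq0$ be smooth and $1$-periodic with $\int_{0}^{1}\chi=1$, such that $H-3\leq A\leq H-2$ on $[0,1]\cap\operatorname{supp}\chi$. In \eqref{eq:rev} take $r=1$ and $m=1+\mu\chi$. The metric is flat, $\sigma$ is not exact, and $w=A-p$.

Let $s\geq s_{0}:=3H$. Since $|A(x)-x|\leq H$, all zeros of $w$ lie in $[p-H,p+H]$, where $|w|\leq2H<s$. So for each $p$ exactly one well $J$ contains a zero of $w$, and no other well can have zero drift. After an integer translation we may assume that
\[
u:=p-s\in[0,1).
\]
Write
\[
u+2s=n+v,\qquad n\in\Z,\quad v\in(H-1,H].
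\]
The left endpoint of $J$ is the point of $[0,x_{*}]$ where $A=u$. Since $A\leq H+n-1<n+v$ on $[0,n]$, the right endpoint is the point of $[n,n+x_{*}]$ where $A=n+v$. Thus $J$ is regular if and only if $u\neq0$ and $v\notin\CC$.

\subsection*{Proof of Theorem \ref{thm:B}}

Suppose first that $s\notin P$. Let $u_{1}\in(0,1)$ be the least positive number with $u_{1}+2s\in Q$. For $u\in[0,u_{1}]$ the integer $n$ is constant, and $v\in\CC$ only at $u=u_{1}$. Lemma \ref{lem:sign} gives a contractible closed orbit of speed $s$.

Now suppose that $s\in P$ and that $J$ is regular. Write $D=D_{0}+\mu D_{1}$ as before. We will show that
\begin{equation}\label{eq:goal}
D_{1}\geq\sqrt{s},\qquad D_{0}\geq-C\sqrt{s},
\end{equation}
with $C$ independent of $s$, $u$ and $\mu$. For $\mu>C$ the theorem then follows from Lemma \ref{lem:wells}.

Let $\Psi(z)=\sqrt{z(2s-z)}$ on $[0,2s]$. Its derivative $\Psi'(z)=f_{s}(s-z)$ is decreasing. Also $\Psi(2s-z)=\Psi(z)$, and $\sqrt{sz}\leq\Psi(z)\leq\sqrt{2sz}$ for $z\leq s$. For $x\in[0,1]$ put $z_{x}=v-A(x)+1\in(0,H+1]$. Then $w(x+n-1-j)=s-(z_{x}+j)$. Comparing the sum with an integral, we get
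\begin{equation}\label{eq:sum}
\sum_{i=i_{0}}^{n-1}f_{s}(w(x+i))\geq\Psi(z_{x}+n-i_{0})-\Psi(z_{x})=\Psi\bigl(A(x)-u-1+i_{0}\bigr)-\Psi(z_{x})
\end{equation}
for $i_{0}\in\{0,2\}$, provided $A(x)-u-1+i_{0}\geq0$.

If $x\in[0,1]\cap\operatorname{supp}\chi$, then $A(x)-u-1\geq16$ and $z_{x}\leq4$. With $i_{0}=0$, the right side of \eqref{eq:sum} is therefore at least $4\sqrt s-\sqrt{8s}>\sqrt s$. On the remaining part $J\cap[n,n+1]$ we have $w\geq s-H>0$. Hence $D_{1}\geq\sqrt{s}$.

To bound $D_{0}$, put $\varepsilon=\min\{u,1-u\}$ and split $J$ into three parts. First, \eqref{eq:sum} with $i_{0}=2$ holds for all $x\in[0,1]$, and gives
\[
\int_{2}^{n}f_{s}(w)\,dx\geq-\sqrt{2(H+1)s}.
\]
Second, by \eqref{eq:kernel},
\[
\int_{J\cap[0,2]}f_{s}(w)\,dx\geq-\sqrt{s}\int_{[0,2]\cap\{A>u\}}\frac{dx}{\sqrt{A-u}}\geq-C_{1}\sqrt{s}\Bigl(1+\log\frac1\varepsilon\Bigr).
\]
For the last inequality, note that the integrand is at most $1$ where $A\geq2$. The rest of $[0,2]$ consists of three intervals of monotonicity, adjacent to the non-degenerate minima $A(0)=0$ and $A(1)=1$. Lemma \ref{lem:morse} applies to each of them, with $\lambda=u$ or $\lambda=u-1$.

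Third, because $s\in P$, both $v-u=2s-n$ and $v-u+1$ lie in $Q$. So $\operatorname{dist}(v,Q)\leq\varepsilon$. As $v\in[H-1,H]$ and the endpoints of this interval belong to $Q$, also $\operatorname{dist}(v,\CC)\leq\varepsilon$. By \eqref{eq:kernel} and Lemma \ref{lem:flat},
\[
\int_{J\cap[n,n+1]}f_{s}(w)\,dx\geq\sqrt{\frac s2}\int_{[0,x_{*}]\cap\{A<v\}}\frac{dx}{\sqrt{v-A}}-1\geq\sqrt{s}\Bigl(C_{1}\log\frac1\varepsilon-C_{2}\Bigr).
\]
Adding the three estimates proves \eqref{eq:goal}.\qed

\section{The exceptional set of a toral system}\label{sec:C}

We use two known results. The \emph{action} of a contractible closed orbit $\gamma$ with energy $k$ and period $T$ is $\int_{0}^{T}(L(\gamma,\dot\gamma)+k)\,dt$, computed on a lift to $\tilde M$.

\begin{enumerate}
\item[(a)] For every $k\in(0,c)$ there are energies $k_{j}\to k$ and contractible closed orbits of energy $k_{j}$ whose actions are bounded above. Indeed, the orbits constructed in \cite[Section 5]{Merry}, for almost every energy in an interval $[k,k+\varepsilon]$, have action equal to a minimax value. This value is finite and non-decreasing in the energy. See also \cite[Section 5]{AB}.
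\item[(b)] Let $W$ be a smooth function on a finite-dimensional manifold, and let $Z$ be a compact set of critical points. Then $W(Z)$ is thin, by Yomdin's quantitative Sard theorem \cite{Yomdin}. If $W$ is real-analytic, then $W(Z)$ is finite \cite{SS}.
\end{enumerate}

Consider a toral system. Let $\Pi\subseteq\R^{d}$ be the group of periods of $a$, and let $A:\tilde N\to\R^{d}$ be a primitive of the lift of $a$. Take $\theta=\langle A,dy\rangle$, and put
\[
w=G(q)\dot y,\qquad V(q,w)=\tfrac12\langle G(q)^{-1}w,w\rangle.
\]
Along lifted orbits $p=A(q)-w$ is constant, and $q$ moves in the potential $q\mapsto V(q,A(q)-p)$. So the magnetic flow induces a flow in the variables $(q,\dot q,w)\in TN\times\R^{d}$. This flow preserves the energy $\frac12|\dot q|^{2}+V(q,w)$ and the class $[A(q)-w]\in\R^{d}/\Pi$. We call $(q,w)$ an \emph{equilibrium} if
\begin{equation}\label{eq:equilibrium}
\partial_{q}V(q,w)+\langle G(q)^{-1}w,a_{q}\rangle=0.
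\end{equation}

\begin{lem}\label{lem:balanced}
Let $k\in\E(g,\sigma)$. There are equilibria $(q_{i},w_{i})$ and weights $\lambda_{i}\geq0$, $0\leq i\leq d$, with $\sum\lambda_{i}=1$, such that
\[
V(q_{i},w_{i})=k,\qquad\sum_{i}\lambda_{i}G(q_{i})^{-1}w_{i}=0,
\]
and the class $[A(q_{i})-w_{i}]$ does not depend on $i$.
\end{lem}

\begin{proof}
Take orbits as in (a), with periods $T_{j}$. The flow on $TM$ has no fixed point of positive energy, so the $T_{j}$ are bounded away from $0$. If a subsequence were bounded, the Arzel\`a--Ascoli theorem would give a contractible closed orbit of energy $k$. Hence $T_{j}\to\infty$.

Each of these orbits is contractible, so $\int_{0}^{T_{j}}\dot y\,dt=0$. Its action is therefore
\[
\int_{0}^{T_{j}}\bigl(|\dot q|^{2}+\langle w-A(q),\dot y\rangle\bigr)dt=\int_{0}^{T_{j}}\bigl(|\dot q|^{2}-\langle p,\dot y\rangle\bigr)dt=\int_{0}^{T_{j}}|\dot q|^{2}dt.
\]
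The time averages along the orbits are invariant probability measures on a fixed compact subset of $TN\times\R^{d}$. Pass to a subsequence along which they converge to a measure $\nu$, and along which the classes $[p]$ converge. Then $\nu$ is invariant and is supported in the level of energy $k$. Since $\R^{d}/\Pi$ is Hausdorff, $[A(q)-w]$ is constant on its support. The bound on the actions and the identity $\dot y=G^{-1}w$ give
\[
\int|\dot q|^{2}d\nu=0,\qquad\int G(q)^{-1}w\,d\nu=0.
\]
By the first equation the support of $\nu$ is an invariant subset of $\{\dot q=0\}$, so it consists of equilibria. By the second, $0$ lies in the convex hull of the compact set of values of $G^{-1}w$ on the support. Carath\'eodory's theorem now provides $d+1$ points as required.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:C}}

Let $k\in\E(g,\sigma)\cap(0,b]$, and take $q_{i},w_{i},\lambda_{i}$ from Lemma \ref{lem:balanced}. Lift the $q_{i}$ to a fixed compact subset of $\tilde N$ that projects onto $N$. Put $p=A(q_{0})-w_{0}$. Then
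\[
w_{i}=A(q_{i})-p+n_{i}\qquad\text{with }n_{i}\in\Pi.
\]
The vectors $w_{i}$, and hence $p$ and the $n_{i}$, are bounded in terms of $b$. Since $\Pi$ is discrete, $\mathbf n=(n_{0},\dots,n_{d})$ belongs to a finite set independent of $k$.

On the manifold $\tilde N^{d+1}\times\R^{d}\times\{\lambda\in\R^{d+1}:\sum\lambda_{i}=1\}$ define
\[
W_{\mathbf n}(q_{0},\dots,q_{d},p,\lambda)=\sum_{i=0}^{d}\lambda_{i}\,V\bigl(q_{i},A(q_{i})-p+n_{i}\bigr).
\]
At the point just constructed, the derivative in $q_{i}$ vanishes by \eqref{eq:equilibrium}. The derivative in $p$ is $-\sum\lambda_{i}G(q_{i})^{-1}w_{i}=0$. The derivative in $\lambda$ vanishes because all the $V(q_{i},w_{i})$ equal $k$. So the point is critical, with value $k$, and it lies in a compact set depending only on $b$.

Thus $\E(g,\sigma)\cap(0,b]$ is contained in a finite union of sets of the kind described in (b). It is therefore thin, and it is finite in the real-analytic case.\qed

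\end{document}
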